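\documentclass[a4paper,10pt]{amsart}

\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{addendum}{Addendum to Theorem~\ref{thm:hom}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\C{\mathbb{C}}
\def\T{\mathcal{T}}
\def\cL{\mathcal{L}}
\def\hF{\widehat{F}}
\def\hC{\widehat{\mathcal{C}}}
\def\hFF{\widehat{\mathcal{F}}}
\def\BF{\mathcal{BF}}
\def\loc{\langle\text{local knots}\rangle}
\def\Hom{\operatorname{Hom}}
\def\sign{\operatorname{sign}}
\def\wt{\widetilde}

\begin{document}

\title[Hirzebruch-type invariants from a single cover]
{Hirzebruch-type invariants of string links from a single finite cover}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  Cha proved that the Hirzebruch-type invariants of iterated
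  $p$-covers are homomorphisms on the concordance group of
  $\hF$-string links, and that those of height $n$ vanish on
  $(n.5)$-solvable string links.  We give a short proof, which replaces
  the tower of covers by one regular cover and counts its ordinary
  Betti numbers.  It shows in addition that the vanishing holds for
  all $(n.5)$-solvable links.  As an application we reprove, using
  torus knots, that the kernel of Harvey's $\rho_n$-invariant has
  infinite rank abelianization modulo local knots.
\end{abstract}

\maketitle

\section{Introduction and main results}

In~\cite{Cha09}, Cha showed that the Hirzebruch-type invariants
introduced in~\cite{Cha10} are homomorphisms on a large subgroup of
the string link concordance group, and that they descend to the
quotients of the Cochran-Orr-Teichner filtration.  Our purpose is to
give a short proof of these results.  We work with compact oriented
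topological manifolds and locally flat submanifolds; the same proofs
apply to smooth ones.

\subsection{Hirzebruch-type invariants}

Fix a prime $p$, let $d$ be a power of $p$, and put $\Z_d=\Z/d\Z$ and
$\zeta_d=e^{2\pi i/d}$.  A \emph{$p$-structure of height $n$} for a
connected space $Y$ is a chain of subgroups
\[
\pi_1(Y)=G_0\triangleright G_1\triangleright\cdots\triangleright G_n
\]
in which each $G_k/G_{k+1}$ is a finite abelian $p$-group, together
with a character $\phi\colon G_n\to\Z_d$.  The covers $Y_k$
corresponding to the $G_k$ form a \emph{$p$-tower}.

Suppose a closed 3-manifold $N$ with a character $\phi$ bounds a
4-manifold $U$ over~$\Z_d$.  Then $U$ has two intersection forms over
$\Q(\zeta_d)$, one twisted by $\phi$ and one untwisted.  The
difference of the Witt classes of their nonsingular parts is the
\emph{Hirzebruch-type invariant}
\[
\lambda(N,\phi)\in L^0(\Q(\zeta_d)).
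\]
It does not depend on $U$ \cite[Section~2]{Cha10}.  By its definition,
it is additive under disjoint union and changes sign with the
orientation.

\subsection{Homomorphisms on the string link concordance group}

Let $X$ be a wedge of $m$ circles and $F=\pi_1(X)=\langle
x_1,\ldots,x_m\rangle$.  For an $m$-component string link $\beta$, let
$M_\beta$ be the zero-surgery manifold of its closure $L$, and let
$\mu\colon X\to M_\beta$ be given by the meridians at the bottom
of~$\beta$.  Denote by $\widehat G$ the algebraic closure of a group
$G$, either that of Levine~\cite{Lev89} or its
$\Z_{(p)}$-coefficient version~\cite{Cha08}.  One calls $\beta$ an
\emph{$\hF$-string link} if these meridians induce an isomorphism from
$\hF$ to the closure of $\pi_1(S^3-L)$, and the longitudes of $L$ die
in that closure.  Boundary string links are examples.  The classes of
$\hF$-string links form a subgroup $\hC$ of the string link
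concordance group.

\begin{theorem}[{\cite[Theorem~1.1]{Cha09}}]
  \label{thm:hom}
  Let $\T$ be a $p$-structure of height $n$ for~$X$.  For each
  $\hF$-string link $\beta$, exactly one $p$-structure
  $(\{M_k\},\phi)$ for $M_\beta$ pulls back to $\T$ along~$\mu$.  The
  invariant $\lambda_\T(\beta)=\lambda(M_n,\phi)$ is defined, and it
  induces a homomorphism
  \[
  \lambda_\T\colon\hC\longrightarrow L^0(\Q(\zeta_d)).
  \]
\end{theorem}

A \emph{local knot} is a trivial string link with a knot tied in one
strand.  We say that $\T$ is \emph{locally trivial} if its character
kills each element of $\pi_1(X_n)$ that is conjugate in $F$ to a power
of some~$x_i$.

\begin{addendum}
  For locally trivial $\T$, the homomorphism $\lambda_\T$ factors
  through $\hC/\loc$.
\end{addendum}

\subsection{The Cochran-Orr-Teichner filtration}

Let $\hFF_{(h)}\subset\hC$ consist of the classes which are
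$(h)$-solvable in the sense of~\cite{COT03}.  The next result refines
Theorem~\ref{thm:hom}.

\begin{theorem}[{\cite[Theorem~1.2]{Cha09}}]
  \label{thm:filtration}
  If $\T$ has height $n$, then $\lambda_\T$ factors through
  $\hC/\hFF_{(n.5)}$, and so restricts to a homomorphism on
  $\hFF_{(n)}/\hFF_{(n.5)}$.  If $\T$ is also locally trivial, then
  $\lambda_\T$ factors through $\hC/(\hFF_{(n.5)}\cdot\loc)$.
\end{theorem}

We deduce it from the following statement, which uses the weaker
$\Z_{(p)}$-coefficient notion of solvability
(Definition~\ref{def:solution}).

\begin{theorem}
  \label{thm:vanishing}
  Let $M$ be a closed connected 3-manifold which is
  $\Z_{(p)}$-coefficient $(n.5)$-solvable and has no $p$-torsion in
  $H_1(M)$.  Then $\lambda(M_n,\phi)$ is defined and equal to zero for
  every $p$-structure $(\{M_k\},\phi)$ of height $n$ for~$M$.
\end{theorem}

We remark that \cite[Theorem~3.2]{Cha09} reaches this conclusion under
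further hypotheses on the torsion and the Betti numbers of the covers,
which are verified there for $\hF$-links.  Theorem~\ref{thm:vanishing}
applies to every $(n.5)$-solvable link.

We also recover the application to Harvey's invariant
$\rho_n$~\cite{Har08,CH08a}.  Write $\BF_{(h)}$ for the group of
classes of $(h)$-solvable boundary string links.

\begin{theorem}[{\cite[Theorem~1.3]{Cha09}}]
  \label{thm:kernel}
  For $m>1$ and $n\ge0$, infinitely many elements of $\BF_{(n)}$ with
  $\rho_n=0$ are linearly independent in the abelianization of
  $\hC/(\hFF_{(n.5)}\cdot\loc)$.  In particular, the kernel of
  $\rho_n$ on $\BF_{(n)}/(\BF_{(n.5)}\cdot\loc)$ has infinite rank
  abelianization.
\end{theorem}

(Since $\rho_0$ does not kill local knots, for $n=0$ the kernel is to
be taken in $\BF_{(0)}$ and then projected to the quotient.)  The
further applications in~\cite{Cha09}, which concern disk basings of
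links, are not reproved here.

\subsection{The method and earlier work}

The proofs in~\cite{Cha09} climb the tower one cover at a time.  For
additivity, algebraic closures of the covers are compared through
auxiliary classifying spaces.  For vanishing, the Covering Solution
Theorem is applied $n$ times, and is followed by a rank inequality of
Cochran-Harvey type and an induction over cyclotomic fields.  The
slice obstruction and the infection formula of~\cite{Cha10} are also
used.  Song~\cite{Son16} later extended the homomorphisms to homology
cylinders with vanishing extended Milnor invariants.

We use none of these results.  A $p$-structure of height $n$ comes
from one finite $p$-group $P$ with $P^{(n+1)}=1$.  A homomorphism to
such a group extends over an $(n.5)$-solution because $P^{(n)}$ is
abelian.  It then suffices to find a $P$-invariant Lagrangian in the
ordinary rational homology of the $P$-cover, and this handles all
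subcovers and characters at once.

The tools have well-known sources.  Finite $p$-group representations
were used for link concordance by Levine~\cite{Lev94} and
Friedl~\cite{Fri05}.  Lemma~\ref{lem:extension} is a variant of the
theorems of Stallings~\cite{Sta65} and Dwyer~\cite{Dwy75}.  Its closest
predecessor is Cochran and Harvey's theorem on the derived
$p$-series~\cite{CH08b}, from which the hypothesis on surfaces is
taken.  Lemma~\ref{lem:cover} is standard; see~\cite{Lev94,CH08b}.
The 4-manifolds in Sections~\ref{sec:string} and~\ref{sec:local} are
the usual ones from~\cite{COT04,Har08,Cha09}.  Dimension counts of the
kind made in Section~\ref{sec:solvable} go back to~\cite{COT03} and
occur in~\cite{CH08a,Cha09,Kim15}.  For abelian signatures and
$(0.5)$-solvable cobordisms, Conway, Nagel and Toffoli~\cite{CNT20}
already showed that no hypothesis on nullities is needed.

\section{Finite $p$-group covers}
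\label{sec:covers}

In this section we collect four elementary lemmas.  The letter $P$
always stands for a finite $p$-group, and $G^{(n)}$ for the $n$th
derived subgroup of~$G$.  Given $\psi\colon\pi_1(Y)\to P$, we write
$\wt Y$ for the associated $P$-cover, and likewise for any space
mapping to~$Y$.

We say that a surjection $\psi\colon\pi_1(Y)\to P$ \emph{carries} a
$p$-structure $(\{G_k\},\phi)$ if $\ker\psi\subset\ker\phi$.  In this
case the $p$-structure is pulled back from~$P$.  In particular
$Y_n=\wt Y/S$ and $\phi=\chi\psi$, where $S=\psi(G_n)$ and $\chi$ is a
character of~$S$.

\begin{lemma}
  \label{lem:carry}
  If $\pi_1(Y)$ is finitely generated, any finite set of
  $p$-structures of height $n$ for $Y$ is carried by a surjection onto
  some $P$ with $P^{(n+1)}=1$.
\end{lemma}

\begin{proof}
  Let $q$ be a power of $p$ which annihilates all the groups
  $G_k/G_{k+1}$ and $\Z_d$ involved.  Put $N_0=\pi_1(Y)$ and
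  $N_{k+1}=[N_k,N_k]N_k^q$.  By induction, $N_k$ is normal of
  $p$-power index in $\pi_1(Y)$ and $N_k\subset G_k$ for $k\le n$.
  Hence $N_{n+1}\subset\ker\phi$, and we take $P=\pi_1(Y)/N_{n+1}$.
\end{proof}

By an \emph{$(n)$-surface} in a connected space $Z$ we mean a map from
a closed connected oriented surface whose fundamental group is sent
into $\pi_1(Z)^{(n)}$.

\begin{lemma}
  \label{lem:extension}
  Let $f\colon Y\to Z$ be a based map of connected CW-complexes which
  is an isomorphism on $H_1(-;\Z_p)$.  Then
  \[
  f^*\colon\Hom(\pi_1(Z),P)\longrightarrow\Hom(\pi_1(Y),P)
  \]
  is injective.  It is bijective if $P^{(n+1)}=1$ and $H_2(Z;\Z_p)$ is
  spanned by $(n)$-surfaces and the image of $H_2(Y;\Z_p)$.
\end{lemma}

\begin{proof}
  We induct on~$|P|$.  Let $Q$ be the quotient of $P$ by a central
  subgroup of order~$p$.  If $\sigma\colon\pi_1(Z)\to Q$ lifts to $P$,
  then $H^1(Z;\Z_p)$ acts freely and transitively on its lifts, and
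  the same holds over~$Y$.  So $f^*$ is then a bijection from the
  lifts of $\sigma$ to those of $f^*\sigma$.  With the induction
  hypothesis this gives injectivity.

  For surjectivity, let $\psi\colon\pi_1(Y)\to P$ be given.  By
  induction its projection to $Q$ is of the form $f^*\sigma$, and it
  is enough to show that $\sigma$ lifts.  The obstruction is a class
  in $H^2(Z;\Z_p)=\Hom(H_2(Z;\Z_p),\Z_p)$, natural in~$Z$.  It vanishes
  on $Y$, where $\psi$ is a lift.  On an $(n)$-surface, $\sigma$ sends
  the standard generators into $Q^{(n)}$, so we can choose preimages
  in~$P^{(n)}$.  As $P^{(n)}$ is abelian, these preimages satisfy the
  surface relation.  Thus the obstruction vanishes on $(n)$-surfaces
  too, and it is zero.
\end{proof}

Below, the relative homology of a map is that of its mapping cylinder.
Recall that compact manifolds have the homotopy type of finite
complexes.

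\begin{lemma}
  \label{lem:cover}
  Let $Y\to Z$ be a map of finite complexes and $\wt Z$ a $P$-cover
  of~$Z$.  If $H_j(Z,Y;\Z_p)=0$ for some $j$, then $H_j(\wt Z,\wt
  Y;\Q)=0$.
\end{lemma}

\begin{proof}
  All composition factors of the $P$-module $\Z_p[P]$ are trivial.  By
  the long exact coefficient sequences, $H_j(\wt Z,\wt
  Y;\Z_p)=H_j(Z,Y;\Z_p[P])=0$.  So the finitely generated group
  $H_j(\wt Z,\wt Y)$ is finite.
\end{proof}

In the last lemma, $\perp$ refers to the ordinary intersection form,
which may be singular.

\begin{lemma}
  \label{lem:lagrangian}
  Let $\wt W$ be a $P$-cover of a 4-manifold.  If $H_2(\wt W;\Q)$ has
  a $P$-invariant subspace $\cL$ with $\cL^\perp=\cL$, then
  $\lambda(\partial\wt W/S,\chi)=0$ for every subgroup $S\subset P$
  and every $\chi\colon S\to\Z_d$.
\end{lemma}

\begin{proof}
  Extend scalars, so that $\cL=\cL^\perp$ in the hermitian space
  $H=H_2(\wt W;\Q(\zeta_d))$.  The operator
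  $e=|S|^{-1}\sum_{s\in S}\zeta_d^{-\chi(s)}s$ is a self-adjoint
  idempotent which preserves~$\cL$.  The $\chi$-twisted intersection
  form of $\wt W/S$ is $|S|$ times the restriction of the form
  to~$eH$.  A vector of $eH$ orthogonal to $e\cL$ is orthogonal to
  $\cL$, and so lies in $\cL\cap eH=e\cL$.  Thus $e\cL$ is its own
  orthogonal complement in $eH$, and it projects to a Lagrangian of
  the nonsingular part.  The twisted Witt class is therefore zero.
  Taking $\chi=0$ shows that the untwisted one is zero as well.
\end{proof}

\section{Additivity for string links}
\label{sec:string}

We need only one property of $\hF$-string links.

\begin{definition}
  A string link $\beta$ is \emph{admissible} if every homomorphism
  from $F$ to a finite $p$-group extends along $\mu$ to
  $\pi_1(M_\beta)$.
\end{definition}

\begin{lemma}
  \label{lem:Fhat}
  Every $\hF$-string link is admissible.
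\end{lemma}

\begin{proof}
  A basic property of either closure is that $F\to\hF$ is bijective on
  $H_1(-;\Z_p)$ and surjective on $H_2(-;\Z_p)$ \cite{Lev89,Cha08}.
  By Lemma~\ref{lem:extension}, with $n$ large, any $F\to P$ extends
  over~$\hF$.  The composition $\pi_1(S^3-L)\to\hF\to P$ kills the
  longitudes, and so descends to $\pi_1(M_\beta)$.
\end{proof}

We will prove Theorems~\ref{thm:hom} and~\ref{thm:filtration} for all
admissible string links.  (That $\lambda_\T$ is a homomorphism in this
generality is due to Song~\cite{Son16}, who also identified the
condition with the vanishing of Milnor's invariants.)

\begin{lemma}
  \label{lem:admissible}
  Let $\beta$ be admissible and $M=M_\beta$.  Pullback along $\mu$ is
  a bijection between $p$-structures for $M$ and for~$X$.  For
  corresponding $p$-towers, $H_1(X_n)\to H_1(M_n)$ is injective and
  $H_1(M_n)$ has no $p$-torsion.
\end{lemma}

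\begin{proof}
  The meridians generate $H_1(M)$, and each $F\to\Z_p$ extends.  So
  $\mu$ is an isomorphism on $H_1(-;\Z_p)$, and
  Lemma~\ref{lem:extension} shows that $\mu^*$ is a bijection
  $\Hom(\pi_1(M),P)\to\Hom(F,P)$ for every~$P$.  Applying this to the
  subgroups of $P$, we see that $\psi$ and $\mu^*\psi$ always have the
  same image.

  Now use Lemma~\ref{lem:carry}.  A $p$-structure for $X$ is pulled
  back from some $P$, and so extends over~$M$.  Two $p$-structures for
  $M$ are carried by a common $\psi$.  Since $\mu^*\psi$ is onto, they
  agree if their pullbacks to $X$ do.  This proves the first claim.

  Fixing the tower and varying the character, we obtain
  \[
  \Hom(H_1(M_n),\Z_{p^k})\xrightarrow{\ \cong\ }\Hom(H_1(X_n),\Z_{p^k})
  \quad\text{for all }k.
  \]
  The group $H_1(X_n)$ is free abelian, say of rank~$b$.  Each of its
  nonzero elements is detected by one of these characters, which gives
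  the injectivity.  Finally, the left side has order $p^{kb}$ for all
  $k$, which excludes $p$-torsion.
\end{proof}

It follows that any $\phi\colon H_1(M_n)\to\Z_d$ lifts to~$\Z$.  Since
$\Omega_3(S^1)=0$, the pair $(M_n,\phi)$ bounds.  Hence
$\lambda_\T(\beta)$ is defined for every admissible~$\beta$.

\begin{proposition}
  \label{prop:additive}
  If $\beta$ and $\beta'$ are admissible, then so are the inverse
  $-\beta$ and the product $\beta\beta'$, and
  \[
  \lambda_\T(-\beta)=-\lambda_\T(\beta),\qquad
  \lambda_\T(\beta\beta')=\lambda_\T(\beta)+\lambda_\T(\beta').
  \]
\end{proposition}

\begin{proof}
  Let $D$ be a disk with $m$ holes, so that $B=D\times I\simeq X$ is
  the exterior of the trivial string link.  The zero framing
  identifies the boundary of the exterior $E_\beta$ with $\partial B$,
  and $M_\beta=E_\beta\cup_\partial B$.  The meridians at the top and
  at the bottom of $\beta$ are homotopic through~$B$.  Reflection
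  therefore identifies $(M_{-\beta},\mu)$ with $(-M_\beta,\mu)$ up to
  homotopy of $\mu$, which proves the claims about~$-\beta$.

  Write $M=M_\beta$ and $M'=M_{\beta'}$.  Form $W$ from $M\times I$
  and $M'\times I$ by gluing the copies of $B$ in $M\times1$ and
  $M'\times1$ along the reflection $(x,t)\mapsto(x,1-t)$.  Besides
  $-M$ and $-M'$, the boundary of $W$ has the component
  $E_\beta\cup_\partial E_{\beta'}$.  Here the top of each exterior is
  glued to the bottom of the other, and the side annuli are folded
  together, which performs the surgeries.  So this component
  is~$M_{\beta\beta'}$.  We have $W\simeq M\cup_X M'$, and the three
  meridian maps are homotopic in~$W$.

  By van Kampen's theorem every $F\to P$ extends over $W$, so
  $\beta\beta'$ is admissible.  Extend in this way a surjection
  carrying~$\T$.  The cover $\wt M$ is the top of the $p$-tower given
  by the derived series of~$P$.  By Lemma~\ref{lem:admissible}, the
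  last map in the rational Mayer-Vietoris sequence
  \[
  H_2(\wt M)\oplus H_2(\wt M')\longrightarrow H_2(\wt W)
  \longrightarrow H_1(\wt X)\longrightarrow H_1(\wt M)\oplus H_1(\wt M')
  \]
  is injective.  Thus $H_2(\wt W;\Q)$ comes from the boundary, and its
  intersection form is zero.  Lemma~\ref{lem:lagrangian} with
  $\cL=H_2(\wt W;\Q)$ gives
  $\lambda_\T(\beta\beta')-\lambda_\T(\beta)-\lambda_\T(\beta')=0$.
\end{proof}

Concordance invariance will be a special case of the result of the
next section.

\section{Vanishing for $(n.5)$-solvable manifolds}
\label{sec:solvable}

We recall the notion of solvability used in~\cite{Cha09}.

\begin{definition}
  \label{def:solution}
  Let $W$ be a connected 4-manifold with boundary $M$, and let
  $\pi=\pi_1(W)$.  It is a \emph{$\Z_{(p)}$-coefficient
  $(n.5)$-solution} if $H_1(M;\Z_{(p)})\to H_1(W;\Z_{(p)})$ is an
  isomorphism, $b_2(W)=2r$, and there are classes
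  \[
  u_1,\ldots,u_r\in H_2(W;\Z_{(p)}[\pi/\pi^{(n+1)}]),\qquad
  v_1,\ldots,v_r\in H_2(W;\Z_{(p)}[\pi/\pi^{(n)}])
  \]
  whose equivariant intersection numbers satisfy $u_i\cdot u_j=0$ over
  $\pi/\pi^{(n+1)}$ and $u_i\cdot v_j=\delta_{ij}$ over
  $\pi/\pi^{(n)}$.  If such a $W$ exists, $M$ is called
  \emph{$\Z_{(p)}$-coefficient $(n.5)$-solvable}.
\end{definition}

An $(n.5)$-solution in the sense of~\cite{COT03} satisfies these
conditions.

\begin{proof}[Proof of Theorem~\ref{thm:vanishing}]
  Let $W$ be as in Definition~\ref{def:solution}.  After multiplication
  by integers prime to $p$, the $u_i$ and $v_i$ are integral homology
  classes of the corresponding covers of~$W$.  So they are represented
  by $(n+1)$-surfaces $\Sigma_i$ and by $(n)$-surfaces, respectively.

  Since $H_1(W,M;\Z_p)=0$, duality gives $H_3(W;\Z_p)=0$, so $H_2(W)$
  has no $p$-torsion.  Neither has $H_1(W)$, by the hypothesis on~$M$.
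  Hence $H_2(W;\Z_p)$ has dimension~$2r$.  Our $2r$ surfaces have a
  nonsingular intersection matrix mod $p$, so they form a basis.

  By Lemma~\ref{lem:carry}, the given $p$-structure is carried by some
  $\psi\colon\pi_1(M)\to P$ with $P^{(n+1)}=1$.  By
  Lemma~\ref{lem:extension}, $\psi$ extends over~$W$.  It kills
  $\pi^{(n+1)}$, so $\Sigma=\bigsqcup\Sigma_i$ is covered by $r|P|$
  lifted surfaces in~$\wt W$.  Let $\cL\subset H_2(\wt W;\Q)$ be their
  span.  It is $P$-invariant, and $\cL\subset\cL^\perp$ because
  $u_i\cdot u_j=0$.  By Lemma~\ref{lem:lagrangian}, it remains to show
  that $\dim\cL^\perp\le\dim\cL$.  From here on, the homology of the
  covers is rational.

  First, $H_3(W;\Z_p)=0$ and the $\Sigma_i$ are independent mod $p$,
  so $H_3(W,\Sigma;\Z_p)=0$.  By Lemma~\ref{lem:cover}, $H_2(\wt\Sigma)$
  injects into $H_2(\wt W)$.  That is,
  \begin{equation}
    \label{eq:L}
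    \dim\cL=r|P|.
  \end{equation}

  Next, choose a map from a wedge of circles $Y$ to $M$ which is an
  isomorphism on $H_1(-;\Z_p)$.  Then $H_*(W,Y;\Z_p)$ is concentrated
  in degree two, where it has dimension~$2r$.  By
  Lemma~\ref{lem:cover}, $H_*(\wt W,\wt Y)$ is also concentrated in
  degree two.  Its dimension is $2r|P|$, since the Euler
  characteristic is multiplicative.  The exact sequence
  \[
  0\longrightarrow H_2(\wt W)\longrightarrow H_2(\wt W,\wt Y)
  \longrightarrow H_1(\wt Y)\longrightarrow H_1(\wt W)\longrightarrow0
  \]
  now gives
  \begin{equation}
    \label{eq:b2}
    b_2(\wt W)=2r|P|-b_1(\wt Y)+b_1(\wt W).
  \end{equation}

  Finally, the radical $R$ of the intersection form is the kernel of
  $H_2(\wt W)\to H_2(\wt W,\wt M)$.  These two spaces are dual, so $R$
  has the same dimension as the cokernel, which is the kernel of
  $H_1(\wt M)\to H_1(\wt W)$.  The maps $H_1(\wt Y)\to H_1(\wt M)\to
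  H_1(\wt W)$ are both onto, by Lemma~\ref{lem:cover}.  Therefore
  \begin{equation}
    \label{eq:R}
    \dim R=b_1(\wt M)-b_1(\wt W)\le b_1(\wt Y)-b_1(\wt W).
  \end{equation}
  Combining \eqref{eq:L}, \eqref{eq:b2} and \eqref{eq:R}, we obtain
  \[
  \dim\cL^\perp\le b_2(\wt W)+\dim R-\dim\cL\le 2r|P|-r|P|=\dim\cL.
  \qedhere
  \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hom} and the first part of
  Theorem~\ref{thm:filtration}]
  By Section~\ref{sec:string}, $\lambda_\T$ is defined and additive on
  admissible string links, which include the $\hF$-string links.
  Theorem~\ref{thm:vanishing} shows that $\lambda_\T(\beta)=0$ if
  $\beta$ is admissible and $(n.5)$-solvable.

  Suppose that $\beta$ and $\beta'$ are admissible and concordant.
  Then the closure of $\beta(-\beta')$ is slice, and the exterior of
  its slice disks is an $(n.5)$-solution with $r=0$.  By
  Proposition~\ref{prop:additive},
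  $\lambda_\T(\beta)-\lambda_\T(\beta')=0$.  So $\lambda_\T$ is a
  homomorphism on~$\hC$.  As solvability depends only on the
  concordance class, it kills~$\hFF_{(n.5)}$.
\end{proof}

\section{Infection and local knots}
\label{sec:local}

Represent $\alpha\in F$ by a simple closed curve in the trivial string
link exterior $B$ which is unknotted in $D^2\times I$.  Replace a
tubular neighborhood $\nu$ of this curve by the exterior of a knot
$K$, matching the meridian and longitude of $K$ with the longitude and
meridian of the curve.  The result is a string link $\beta(\alpha,K)$,
said to be obtained by \emph{infection}.  Local knots arise in this
way with $\alpha=x_i$.

Let $\T=(\{X_k\},\theta)$ have height~$n$.  Pulling back $X_n\to X$
along $\alpha\colon S^1\to X$ gives a union of circles
$\wt\alpha_j$, each of which is a loop in~$X_n$.  Let $M_K$ be the
zero-surgery manifold of~$K$.  The next lemma is a weak form of the
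infection formula of~\cite[Section~4]{Cha10}, and we include its
proof.

\begin{lemma}
  \label{lem:infection}
  The string link $\beta=\beta(\alpha,K)$ is admissible, and
  $\lambda_\T(\beta)$ is a sum of one term for each~$\wt\alpha_j$.  The
  term is zero if $\theta(\wt\alpha_j)=0$.  If $\wt\alpha_j$ covers
  $\alpha$ once, the term is $\lambda(M_K,\phi_j)$, where $\phi_j$ sends
  the meridian to $\theta(\wt\alpha_j)$.
\end{lemma}

\begin{proof}
  Since $\Omega_3(S^1)=0$, the manifold $M_K$ bounds a connected
  4-manifold $U$ with a retraction onto the core of the surgery solid
  torus, which is a meridian of~$K$.  The surgery manifold of the
  trivial string link is $\partial(B\times I)$.  Gluing the solid
  torus to $\nu\subset\partial(B\times I)$ gives a 4-manifold
  $W=(B\times I)\cup U$ with $\partial W=M_\beta$.  It is homotopy
  equivalent to $X\cup_{S^1}U$, which retracts to~$X$.  Hence $\beta$
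  is admissible, and $\T$ extends over~$W$.

  Up to homotopy, the cover $W_n$ consists of $X_n$ and cyclic covers
  $U_j$ of $U$, attached along the~$\wt\alpha_j$.  Each $U_j$ retracts
  to $\wt\alpha_j$, and its character $\phi_j$ is pulled back from
  $\theta$ along this retraction.  So, with twisted or untwisted
  coefficients, $H_1(\wt\alpha_j)$ injects into $H_1(U_j)$, and the
  Mayer-Vietoris sequence gives $H_2(W_n)=\bigoplus_jH_2(U_j)$.  The
  sum is orthogonal because the $U_j$ are disjoint.  Thus
  $\lambda_\T(\beta)=\sum_j\lambda(\partial U_j,\phi_j)$.  If
  $\theta(\wt\alpha_j)=0$, then $\phi_j$ is trivial and the term is
  zero.  If $\wt\alpha_j$ covers $\alpha$ once, then $\partial
  U_j=M_K$.
\end{proof}

\begin{proof}[Proof of the Addendum and the second part of
  Theorem~\ref{thm:filtration}]
  If $\alpha=x_i$ and $\T$ is locally trivial, then
  $\theta(\wt\alpha_j)=0$ for all~$j$.  By Lemma~\ref{lem:infection},
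  $\lambda_\T$ kills every local knot.
\end{proof}

\section{Examples in the kernel of Harvey's invariant}
\label{sec:examples}

In this section we prove Theorem~\ref{thm:kernel}, so we assume $m>1$.
Write $\sigma_K(t)$ for the Levine-Tristram signature of $K$ at
$e^{2\pi it}$.  It is an even function with $\sigma_K(0)=0$.  We use
three known facts.
\begin{enumerate}
\item[(a)] If $\phi$ sends the meridian to $s\in\Z_d$, then
  $\sign\lambda(M_K,\phi)=\sigma_K(s/d)$, for a suitable sign
  convention \cite[Lemma~3.1]{CG78}.
\item[(b)] If $\alpha\in F^{(n)}-F^{(n+1)}$ and $K$ has Arf invariant
  zero, then $\beta(\alpha,K)$ is an $(n)$-solvable boundary string
  link with $\rho_n=\int_0^1\sigma_K(t)\,dt$ \cite{Har08,COT04}.
\item[(c)] For the $(2,\ell)$ torus knot $T_\ell$, with $\ell\ge3$
  odd, the signature on $[0,\frac12]$ is a step function which starts
  at $0$ and drops by $2$ at each of
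  $\frac1{2\ell},\frac3{2\ell},\ldots,\frac{\ell-2}{2\ell}$, where it
  takes the average value~\cite{Lit79}.  In particular
  $\int_0^1\sigma_{T_\ell}(t)\,dt=-(\ell^2-1)/2\ell$.
\end{enumerate}

The following lemma takes the place of the explicit tower built
in~\cite[Section~5]{Cha09}.

\begin{lemma}
  \label{lem:curve}
  There are $\alpha\in F^{(n)}-F^{(n+1)}$ and finitely many integers
  $a_j$, not all zero, with the following property.  For each
  $t\in\Z[1/p]$ there is a homomorphism
  $\Lambda_t\colon\hC/(\hFF_{(n.5)}\cdot\loc)\to\Z$ such that
  $\Lambda_t(\beta(\alpha,K))=\sum_j\sigma_K(a_jt)$ for all~$K$.
\end{lemma}

\begin{proof}
  Write $t=s/d$, and suppose first that $n\ge1$.  As $F$ is residually
  a finite $p$-group and $F^{(n)}\ne1$, there is a surjection $F\to P$
  with $P^{(n)}\ne1$.  Since $P$ is solvable, some $\alpha\in F^{(n)}$
  has nonzero image in $P^{(n)}/P^{(n+1)}$.

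  The surjection factors through $\Gamma=\Z_q*\cdots*\Z_q=\langle
  x_i\mid x_i^q\rangle$, where $q=|P|$.  Put $\Gamma_0=\Gamma$, and for
  $k\ge1$ let $\Gamma_k$ be the preimage of $P^{(k)}$ in
  $[\Gamma,\Gamma]$.  These are normal subgroups of $\Gamma$ whose
  successive quotients are finite abelian $p$-groups.  Their preimages
  in $F$ define a $p$-tower $\{X_k\}$ of regular covers.  By the Kurosh
  subgroup theorem, $\Gamma_n$ is free.  The element $\alpha$ is
  nonzero in $H_1(\Gamma_n)$, since it is nonzero in
  $P^{(n)}/P^{(n+1)}$.  So there is a homomorphism
  $f\colon\pi_1(X_n)\to\Gamma_n\to\Z$ with $f(\alpha)\ne0$.

  Conjugates of powers of the $x_i$ have finite order in $\Gamma$, so
  $f$ kills those that lie in $\pi_1(X_n)$.  Thus
  $\T=(\{X_k\},sf\bmod d)$ is locally trivial.  Each $\wt\alpha_j$
  covers $\alpha$ once, because $X_n$ is regular and
  $\alpha\in\pi_1(X_n)$.  By Theorem~\ref{thm:filtration},
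  Lemma~\ref{lem:infection} and~(a), we may take
  $\Lambda_t=\sign\lambda_\T$ and $a_j=f(\wt\alpha_j)$.

  For $n=0$, let $\alpha=x_1x_2$.  Let $\T_\pm$ be the character of $F$
  sending $x_1$ to $s$, $x_2$ to $\pm s$, and the other generators
  to~$0$.  By Lemma~\ref{lem:infection} and~(a),
  $\Lambda_t=\sign(\lambda_{\T_+}-\lambda_{\T_-})$ kills local knots
  and takes the value $\sigma_K(2t)$ on $\beta(\alpha,K)$.  It kills
  $\hFF_{(0.5)}$ by Theorem~\ref{thm:filtration}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kernel}]
  For odd $\ell\ge5$, let $J_\ell$ be the connected sum of $8\ell$
  copies of $T_\ell$ and $3(\ell^2-1)$ copies of the mirror image
  of~$T_3$.  Both numbers are even, so $J_\ell$ has Arf invariant zero.
  By~(c), its signature has integral zero, vanishes for
  $|t|<\frac1{2\ell}$, and is negative for
  $\frac1{2\ell}\le|t|<\frac1{2(\ell-2)}$.  With $\alpha$ as in
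  Lemma~\ref{lem:curve}, fact~(b) shows that
  $\beta_\ell=\beta(\alpha,J_\ell)$ lies in $\BF_{(n)}$ and has
  $\rho_n=0$.

  Consider a nontrivial linear combination of the $\beta_k$, and let
  $\ell$ be the largest index which occurs in it.  Put $a=\max_j|a_j|$
  and choose $t\in\Z[1/p]$ with
  $\frac1{2\ell}<at<\frac1{2(\ell-2)}$.  Then $\Lambda_t(\beta_k)=0$
  for $k<\ell$, while $\Lambda_t(\beta_\ell)<0$.  So the combination
  is nonzero in the abelianization.  The last assertion follows by
  restricting the $\Lambda_t$ to the kernel of~$\rho_n$.
\end{proof}

\end{document}
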